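\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sd}{\mathsf d}
\newcommand{\sfs}{\mathsf s}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
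\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Bin}{Bin}

\title{Optimal rate of Pearcey universality at cusps of lozenge tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a uniformly random lozenge tiling approaches the Pearcey process at a cusp of the arctic curve. The domain is arbitrary and may have holes. We assume only that the height function has a limit shape near the cusp, and that no stray path enters the frozen wedge behind it. After a deterministic centering, the total variation distance to the Pearcey process has exact order $n^{-1/4}$, apart from the probability that these two conditions fail. The lattice correlation functions have an explicit correction of this order, with remainder $n^{-1/2+\varepsilon}$, and different cusps are asymptotically independent. The results cover all polygons for which Huang, Yang and Zhang proved convergence in distribution. The proof shows that the inverse Kasteleyn matrix is locally a double contour integral, and bounds its amplitude by an iteration over scales.
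\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a uniformly random lozenge tiling of a large domain, the height function is close to a deterministic surface \cite{CKP}. This surface has liquid and frozen parts, separated by the arctic curve. For polygons the curve is algebraic, and it typically has cusps when the polygon is not convex \cite{KO,ADPZ}.

\subsection*{Local statistics at a cusp}
The local behavior of the tiling is universal in the liquid region \cite{Agg}, at turning points \cite{AG}, and at smooth points of the arctic curve of a generic polygon \cite{H1,AH}. At a cusp the limit is the Pearcey process \cite{BH,TW,OR}. For tilings this was first derived from exact formulas on special domains \cite{OR,Pet}. Huang, Yang and Zhang \cite[Theorem 2.7]{HYZ} then proved it for simply connected polygons under a genericity assumption on the whole arctic curve. They couple the paths of the tiling with non-intersecting random walks, to within $o(n^{1/4})$ lattice sites. This gives convergence in distribution. It gives neither a rate nor the probability of finding paths at specified sites.

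The closest later work is that of Huang \cite{H2}. He considers simply connected polygons with $3d$ cyclically oriented sides, a connected liquid region and no forced interior heights. Using their global algebraic structure, he approximates the inverse Kasteleyn matrix by contour integrals throughout the polygon, cusps included, and deduces Gaussian free field fluctuations. We do not use these estimates, and we do not claim a better error for that class.

We prove a sharp quantitative form of the theorem of \cite{HYZ}, with no hypothesis on the domain away from the cusp.

\begin{thm}
Take uniformly random tilings of arbitrary domains with mesh $1/n$. Suppose that, with overwhelming probability, the height function is $o(1)$-close to a limit shape near an ordinary cusp that is not a tangency location, and no path enters the frozen wedge. Then, after a deterministic affine scaling:
\begin{enumerate}
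\item the total variation distance to the Pearcey process has order exactly $n^{-1/4}$;
\item the correlation functions at individual sites are those of the Pearcey process plus an explicit term of order $n^{-1/4}$, up to $O(n^{-1/2+\varepsilon})$;
\item different cusps are independent up to $O(n^{-1/4})$.
\end{enumerate}
For the polygons of \cite{HYZ} the hypotheses hold, and the scaling is theirs up to a shift by $O(n^\varepsilon)$ lattice sites.
\end{thm}

The precise statements are Theorems \ref{thm:main} and \ref{thm:poly}. Two natural refinements are not proved here. We do not show that the shift is bounded, so without it our rate for polygons is $n^{-1/4+\varepsilon}$. We also do not verify the hypothesis on the wedge for polygons outside the class of \cite{HYZ}.

\subsection*{Proof ideas}
We condition on the tiling outside a small trapezoid and study the inverse Kasteleyn matrix $G$ inside. Monomer inequalities and the variational principle bound $G$ up to a factor $e^{o(n)}$. Green's formula then writes $G$ near the cusp as a free propagator minus
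\[
\frac1{(2\pi\ri)^2}\iint e^{nS(z;b)-nS(\omega;w)}\frac{B(z,\omega)}{z-\omega}\rd z\rd\omega .
\]
This has the form of the kernels in \cite{OR,Pet} and the local approximations in \cite{H2}, but the holomorphic amplitude $B$ is unknown and only satisfies $|B|\le e^{o(n)}$. The main step moves the large part of $B$ into $S$. We do so by a compactness argument repeated over scales, modeled on improvement of flatness in elliptic regularity theory. While $B$ is very large, the input is a bound on cyclic products of entries of $G$. This bound also links different boundary data, which makes the centering deterministic. Once $\log|B|$ is polylogarithmic, the input is a count of the sign changes of $G$.

The combinatorial tools are known. For path switching see \cite{ALW}, and for lower bounds on monomer correlations by sliding dimers see \cite{Dub}. The counting of sign changes goes back to Sturm; see \cite{Kar}.

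\subsection*{Organization of the remaining text}
Section \ref{s:setup} states the results and Section \ref{s:mono} gives the monomer inequalities. Section \ref{s:proof} reduces Theorem \ref{thm:main} to two propositions, proved in Sections \ref{s:init} and \ref{s:improve}. Section \ref{s:poly} treats polygons.

\section{Setup and main results}\label{s:setup}

Constants may depend on all fixed parameters, except that $C$ in an exponent $n^{C\varepsilon}$ does not depend on $\varepsilon$. An event has overwhelming probability if its complement has probability $O(n^{-D})$ for every $D$. A holomorphic function is called real analytic if it commutes with complex conjugation.

\subsection{Lozenge tiling}
We use the triangular lattice with vertex set $n^{-1}\Z^2$ and edge directions $(1,0)$, $(0,1)$, $(1,1)$. A \emph{domain} is any tileable finite union of faces. A \emph{site} $u=(x,t)$ is the horizontal edge with left endpoint $u$. The triangles above and below it are the \emph{black} and \emph{white} vertex at $u$. Put $e_0=(0,1)/n$ and $e_1=(1,1)/n$. The black vertex at $u$ is adjacent to the white vertices at $u$, $u+e_0$ and $u+e_1$, and tilings are perfect matchings.

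A site is a \emph{hole} if its two vertices are matched to each other, and a \emph{particle} otherwise. The particles form non-intersecting paths with steps $e_0,e_1$. On a convex part of the domain, the height function $H$ is defined up to a constant by increasing by $1/n$ across each path from left to right.

\subsection{Cusps of limit shapes}
Let $\Lambda(z)=\log(1+e^z)$. For a real analytic \emph{potential} $V$ and $b=(x,t)$, set
\[
S_V(z;b)=V(z)-xz+t\Lambda(z).
\]
A \emph{cusp of $V$} is a pair $(z_c,b_c)\in\R\times\R^2$ at which $S_V'=S_V''=S_V'''=0<S_V^{(4)}$. Its parameters, evaluated at $(z_c;b_c)$, are
\begin{equation}\label{e:par}
v=\Lambda'(z_c)\in(0,1),\qquad a=\frac{S_V^{(4)}}6,\qquad \alpha=\frac{S_V^{(5)}}{20S_V^{(4)}},\qquad \beta=\frac{2v-1}6 .
\end{equation}
For $b$ near $b_c=(x_c,t_c)$, the function $S_V'(\cdot;b)$ has three zeros near $z_c$. Let $z(b)$ be the one with positive imaginary part, or the middle one if all are real.

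\begin{definition}\label{d:cusp}
A function $H^*$ has a \emph{cusp at $b_c$ with potential $V$} if, near $b_c$,
\[
\nabla H^*(b)=\pi^{-1}\big(\Im z(b),\,-\Im\Lambda(z(b))\big).
\]
\end{definition}

This is the description of a limit shape by the complex Burgers equation \cite{KO}, with $e^{z(b)}$ the conjugate of the complex slope. Fix $\fs>0$, sufficiently small in terms of $V$, and let
\[
\fT=\{(x,t):|t-t_c|\le\fs,\ -2\fs\le x-x_c\le2\fs+t-t_c\}.
\]
The frozen wedge is $\fF=\{b\in\fT:z(b)\in\R\}$. It lies in $\{t\le t_c\}$ around the line $x-x_c=v(t-t_c)$, and has width of order $(t_c-t)^{3/2}$. The liquid region is $\fL=\operatorname{int}\fT\setminus\fF$.

\begin{assumption}\label{a:main}
The domains contain a neighborhood of $\fT$. There are $\delta_n\to0$ and $\fp_n\to0$ such that the uniformly random tiling has both of the following properties with probability at least $1-\fp_n$.
\begin{enumerate}
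\item The oscillation of $H-H^*$ on $\fT$ is at most $\delta_n$.
\item Every particle in the bottom row of $\fT$ is within $\delta_n$ of $\fL$.
\end{enumerate}
\end{assumption}

No rate is required of $\delta_n$. The second property excludes stray paths in the wedge, which the limit shape does not detect and which are expected to change the local limit.

\subsection{Pearcey process}
Let $X$ consist of the rays from $\infty e^{-\ri\pi/3}$ through $0$ to $\infty e^{\ri\pi/3}$, together with their image under $z\mapsto-z$. Vertical lines are oriented upwards. Put $P(z;\tau,\xi)=z^4/4-\tau z^2/2-\xi z$. For $j=0,1$, let
\begin{multline*}
K_j(\tau,\xi;\tau',\xi')=\frac1{(2\pi\ri)^2}\int_X\rd z\int_{\ri\R}\rd\omega\,\frac{e^{P(z;\tau,\xi)-P(\omega;\tau',\xi')}}{z-\omega}\\
\times\big[\alpha(z^5-\omega^5)+\beta(\tau z^3-\tau'\omega^3)\big]^j .
\end{multline*}
The Pearcey process is the determinantal process with kernel
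\[
K^{\rm Pearcey}=K_0-\frac{\mathbf 1_{\tau<\tau'}}{\sqrt{2\pi(\tau'-\tau)}}\exp\Big(-\frac{(\xi-\xi')^2}{2(\tau'-\tau)}\Big).
\]
Changing the signs of both integration variables gives the formula in \cite{HYZ}.

\subsection{Main results}
Given $x_n,t_n,v_n,a_n$, put $h=(na_n)^{-1/4}$ and give the site $u=(x,t)$ the coordinates
\begin{equation}\label{e:coord}
\xi(u)=nh\big(x-x_n-v_n(t-t_n)\big),\qquad \tau(u)=v_n(1-v_n)\,nh^2(t_n-t).
\end{equation}
If $u$ is in a later row than $u'$, let $\Bin(u,u')$ be the probability that a Bernoulli$(v_n)$ walk from $u'$ visits $u$. Otherwise let $\Bin(u,u')=0$.

Fix $\tau_1<\dots<\tau_m$ and a compact interval $I$ of positive length. For each $i$, take the row whose $\tau$-coordinate is nearest to $\tau_i$. Send each particle $u$ in it to $(\tau_i,\xi(u)+hU_u)$, where the $U_u$ are independent and uniform on $[0,1]$. This only spreads each particle over its own lattice cell, so that total variation is meaningful. Let $\cP_n$ and $\cP$ be the laws of this process and of the Pearcey process on $\{\tau_1,\dots,\tau_m\}\times I$.

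\begin{thm}\label{thm:main}
Suppose Assumption \ref{a:main} holds, and fix $\varepsilon>0$. There are deterministic $(x_n,t_n,v_n,a_n,\alpha_n)\to(x_c,t_c,v,a,\alpha)$ such that the following hold.
\begin{enumerate}
\item For each $k$, uniformly over distinct sites $u_1,\dots,u_k$ in the chosen rows with $\xi(u_i)\in I$,
\begin{multline*}
h^{-k}\,\PP(u_1,\dots,u_k\text{ are particles})\\
=\det\big[(K_0+hK_1-h^{-1}\Bin)(u_i,u_j)\big]_{i,j=1}^k+O(n^{-1/2+\varepsilon}+n^{k/4}\fp_n).
\end{multline*}
Here $K_0,K_1$ are evaluated at \eqref{e:coord}, and $K_1$ has parameters $\alpha_n$ and $(2v_n-1)/6$.
\item For large $n$, $\ cn^{-1/4}\le d_{\rm TV}(\cP_n,\cP)\le C(n^{-1/4}+\fp_n)$.
\item Suppose finitely many cusps satisfy Assumption \ref{a:main}, each after a symmetry of the lattice, with disjoint trapezoids. Then the bounds in (2) hold between the joint law and the law of independent Pearcey processes.
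\end{enumerate}
\end{thm}

The centering must depend on $n$, since the assumption allows translations of the domain by $o(1)$. For polygons it can be located. Recall that \cite[Assumption 2.5]{HYZ} imposes four conditions on the arctic curve. It has no tacnodes, and no cusp is a tangency location. Some lattice axis is parallel to no line through two cusps. Except at tangency locations, the curve avoids the boundary and $\nabla H^*$ is continuous at its points.

\begin{thm}\label{thm:poly}
Let $\fP$ be a tileable simply connected rational polygon satisfying \cite[Assumption 2.5]{HYZ}. After a symmetry of the lattice, each cusp satisfies Assumption \ref{a:main} with $\fp_n=O(n^{-D})$ for every $D$. Theorem \ref{thm:main} holds with
\[
(x_n,t_n,v_n,a_n,\alpha_n)=(x_c+\sfs_n/n,\,t_c,\,v,\,a,\,\alpha)
\]
for a deterministic $\sfs_n=O(n^\varepsilon)$. In particular $d_{\rm TV}(\cP_n,\cP)\asymp n^{-1/4}$. If $\sfs_n$ is replaced by $0$, then \eqref{e:coord} is the scaling of \cite[Theorem 2.7]{HYZ}, and $d_{\rm TV}(\cP_n,\cP)=O(n^{-1/4+\varepsilon})$.
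\end{thm}

\begin{rem}
The lower bound in (2) comes from the lattice. The correction in (1) is a separate effect, and it is visible in the density unless $\alpha=\beta=0$. Indeed, let $f_j=\frac1{2\pi\ri}\int_Xz^je^{P}\rd z$ and $g=\frac1{2\pi\ri}\int_{\ri\R}e^{-P}\rd\omega$. At $\xi=0$, symmetry gives $f_0=0$, and integration by parts gives $f_3=\tau f_1$ and $f_5=(\tau^2-2)f_1$. Hence
\[
\partial_\xi\big[K_1(\tau,\xi;\tau,\xi)\big]_{\xi=0}=f_1g\,\big(2\alpha-(\alpha+\beta)\tau^2\big),
\]
and $f_1g>0$ for $\tau$ near $0$.
\end{rem}

\section{Monomer inequalities and the Gibbs property}\label{s:mono}

Take a finite bipartite graph that has a perfect matching. For sets $\mathsf B,\mathsf W$ of black and white vertices, let $\mu(\mathsf B,\mathsf W)$ be the number of matchings that leave exactly these vertices (the monomers) uncovered, divided by the number of perfect matchings.

\begin{lem}\label{l:switch}
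If $b'$ is adjacent to $w$, then $\mu(b,w)\mu(b',w')\le2\mu(b,w')$. Also $\mu(\mathsf B,\mathsf W)\le\sum_\pi\prod_{b\in\mathsf B}\mu(b,\pi(b))$, where $\pi$ ranges over bijections $\mathsf B\to\mathsf W$.
\end{lem}

\begin{proof}
Since $\mu(b',w)\le1$, we may assume $b\ne b'$ and $w\neq w'$. Superimpose matchings with monomers $\{b,w\}$ and $\{b',w'\}$. The alternating path from $b$ ends at $w$ or at $b'$. Exchanging the two matchings along it is injective, so
\[
\mu(b,w)\mu(b',w')\le\mu(\{b,b'\},\{w,w'\})+\mu(b',w)\mu(b,w').
\]
Adding the edge $b'w$ bounds each term by $\mu(b,w')$. The same exchange with a perfect matching gives $\mu(\mathsf B,\mathsf W)\le\sum_{w\in\mathsf W}\mu(b,w)\mu(\mathsf B\setminus b,\mathsf W\setminus w)$ for $b\in\mathsf B$. The second claim follows by induction.
\end{proof}

Call a site of $\fT$ an \emph{entrance} if its white vertex is matched to a site outside $\fT$, and an \emph{exit} if its black vertex is. Exits lie in the top row. Entrances lie in the bottom row or at the ends of rows. The entrances and exits form the \emph{boundary data} $\sd$. Given $\sd$ and the tiling outside, we have a uniform perfect matching of the remaining vertices of $\fT$. Let $\mu^\sd$ be its monomer function. Put
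\[
(\mathsf K\psi)(u)=\psi(u)-\psi(u-e_0)-\psi(u-e_1),
\]
an operator from functions on black vertices to functions on white ones. The deleted vertices lie on the outer face, so the restriction of $\mathsf K$ is a Kasteleyn matrix. Let $G(b,w)=G^\sd(b,w)$ be its inverse, extended by zero, where $b,w$ denote both vertices and their sites. By Cramer's rule, $|G|\le\mu^\sd$. By \cite{Ken}, the particles are determinantal with kernel $\mathbf 1_{b=w}-G(b,w)$, and a step from $u$ to $u+e_1$ has probability $-G(u,u+e_1)$.

Let $\mu$ be the monomer function of the whole domain. Call $\sd$ \emph{good} if the event of Assumption \ref{a:main} has conditional probability at least $1/2$, and $\mu^\sd(b,w)\le e^{\log^2n}\mu(b,w)$ for all $b,w$. Counting matchings gives $\EE\mu^\sd(b,w)\le\mu(b,w)$. So Markov's inequality yields, for every $D$,
\begin{equation}\label{e:good}
\PP(\sd\text{ is not good})\le2\fp_n+O(n^{-D}).
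\end{equation}
If $G_1,G_2,G_3$ belong to any three good data, Lemma \ref{l:switch} applied to $\mu$ gives
\begin{equation}\label{e:cyc}
|G_1(u_1,u_2)\,G_2(u_2,u_3)\,G_3(u_3,u_1)|\le4e^{3\log^2n}.
\end{equation}

\section{Cusp asymptotics: proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{Charts}
A \emph{frame of scale $\rho$} is a potential $W$ with a cusp $(z_*,b_*)$, defined for $|z-z_*|<2\rho$. It is \emph{$\eta$-close} if $\rho$, $|z_*-z_c|$, $|b_*-b_c|$ and the first six derivatives of $W-V$ on this disc are at most $\eta$ in modulus. In a frame we write
\[
M=n\rho^4,\qquad S(z;b)=S_W(z;b)-S_W(z_*;b).
\]
We define $z(b)$ from $W$ as before, and put $\varphi(b)=\Re S(z(b);b)$.

Let $p(b,w)$ be the number of paths from $w$ to $b$, with $p(w,w)=1$. In a frame, $G$ and $p$ are always multiplied by $e^{nS_W(z_*;w)-nS_W(z_*;b)}$. This conjugation preserves signs, correlation functions and \eqref{e:cyc}.

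With $v_*=\Lambda'(z_*)$, the \emph{scaled coordinates} are
\[
\zeta=\frac{z-z_*}\rho,\qquad y=\frac{x-x_*-v_*(t-t_*)}{\rho^3},\qquad s=\frac{t-t_*}{\rho^2}.
\]
For bounded $y,s$, Taylor's formula gives
\begin{equation}\label{e:quartic}
\rho^{-4}S(z;b)=a\zeta^4/4+v(1-v)s\zeta^2/2-y\zeta+O(\eta).
\end{equation}
Put $c_0=a/100$ and $\Omega=\{b:|y|,|s|\le\kappa\}$, where $\kappa$ is a constant small in terms of $a$. For $\eta$ small and $b\in\Omega$, we then have $|\varphi(b)|\le c_0\rho^4/10$, and $|z(b)-z_*|/\rho$ is small.

Let $X_\rho$ and $L_\rho$ be the parts of $z_*+X$ and $z_*+\ri\R$ in the disc $|z-z_*|\le\rho$. Near the endpoints of $X_\rho$ we have $n\Re S\le-10c_0M$, and near those of $L_\rho$ we have $n\Re S\ge10c_0M$. An \emph{amplitude of size $E$} is a real analytic function $B$ on $|z-z_*|,|\omega-z_*|<2\rho$ with $B(z,z)=1$ and $|B|\le e^E$. Set
\[
\cK[B](b,w)=\frac1{(2\pi\ri)^2}\int_{X_\rho}\rd z\int_{L_\rho}\rd\omega\ e^{nS(z;b)-nS(\omega;w)}\frac{B(z,\omega)}{z-\omega}.
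\]

\begin{definition}
A \emph{chart of size $E$} for a set $\cD$ of boundary data is one frame, together with an amplitude $B^\sd$ of size $E$ for each $\sd\in\cD$, such that
\begin{equation}\label{e:chart}
|G^\sd-p+\cK[B^\sd]|\le e^{-c_0M}\qquad\text{at all sites }b,w\in\Omega.
\end{equation}
\end{definition}

\begin{lem}\label{l:contour}
The following hold in an $\eta$-close frame with $\eta$ small.
\begin{enumerate}
\item For each time $t$ there is a curve $\gamma_t$, which is a graph crossing the closed upper half of the disc $|z-z_*|\le\rho$. For $b=(x,t)\in\Omega$, the function $\Re S(\cdot;b)$ strictly increases along $\gamma_t$ up to $z(b)$ and strictly decreases afterwards. On the upper half of the vertical line through $z(b)$, it strictly decreases up to $z(b)$ and strictly increases afterwards. Both extrema are nondegenerate if $z(b)\notin\R$. The curve has real points only if $t\le t_*$.
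\item Let $\Gamma_t$ be the closure of $\gamma_t\setminus\R$, oriented from left to right, together with its conjugate, oriented from right to left. Let $b=(x,t)$, $w$ and $w'$ lie in $\Omega$, with $b,w$ sites. Let $L(w')$ be the vertical chord through $z(w')$, and let $q$ be its intersection with $\gamma_t$. For an amplitude of size $E$,
\begin{multline}\label{e:deform}
(p-\cK[B])(b,w)=J_q(b,w)\\
-\frac1{(2\pi\ri)^2}\int_{\Gamma_t}\rd z\int_{L(w')}\rd\omega\ e^{nS(z;b)-nS(\omega;w)}\frac{B(z,\omega)}{z-\omega}+O(e^{E-5c_0M}),
\end{multline}
where $J_q(b,w)=p(b,w)-\frac1{2\pi\ri}\int_{\bar q}^qe^{nS(z;b)-nS(z;w)}\rd z$. Moreover,
\[
|J_q(b,w)|\le|e^{nS(q;b)-nS(q;w)}|.
\]
\end{enumerate}
\end{lem}

We take $w'=w$ unless stated otherwise.

\begin{proof}
Since $\Re S^{(4)}>0$, the function $\Im S'(u+\ri r)/r=\int_0^1\Re S''(u+\ri\theta r)\rd\theta$ is strictly decreasing in $r>0$. It does not depend on $x$. Let $\gamma_t(u)=u$ if $S''(u)\le0$, which requires $t\le t_*$. Otherwise let $\gamma_t(u)=u+\ri r$, with $r$ the zero of this function. Since $\partial_r\Re S=-\Im S'$, the claim about vertical lines follows.

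On $\gamma_t$ the function $S'$ is real. It strictly decreases in $u$, because $S''\le0$ on the real part and $\Re S''<0$ on the rest. As $\mathrm d\Re S=S'\rd u$ along $\gamma_t$, this proves (1).

By \eqref{e:quartic}, $\Gamma_t$ is a small perturbation of the hyperbola $(\Im\zeta)^2=3(\Re\zeta)^2+v(1-v)s/a$. Thus $|z-\omega|^{-1}$ has uniformly bounded integral over the new contours, and their endpoints are near the old ones. Deform $X_\rho$ to $\Gamma_t$ and $L_\rho$ to $L(w')$. Moving the endpoints produces the error term. Since $B(z,z)=1$, the pole at $z=\omega$ produces the integral from $\bar q$ to $q$.

Write $w=(x',t')$. Up to the conjugation, the integrand of $J_q$ is $e^{-n(x-x')z}(1+e^z)^{n(t-t')}$. On a vertical line, $|1+e^z|$ decreases as $|\Im z|$ increases from $0$ to $\pi$. If $t<t'$, then $p=0$ and the bound follows. If $t\ge t'$, then $p$ is the same integral over $|\Im z|\le\pi$. So $J_q$ is the integral over $\Im q\le|\Im z|\le\pi$, and the bound again follows.
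\end{proof}

\subsection{A chart of bounded size}
The next two propositions are proved in Sections \ref{s:init} and \ref{s:improve}.

\begin{prop}\label{p:init}
For every sufficiently small constant $\rho$, the set of good data has a chart with potential $V$, scale $\rho$ and size $o(n)$.
\end{prop}

\begin{prop}\label{p:improve}
There are constants $\lambda\in(0,1/4)$ and $C$ such that for every $\theta>0$ the following holds for all sufficiently small $\eta$. Let $n\ge1/\eta$. Suppose a set $\cD$ of good data has an $\eta$-close chart with potential $W$, scale $\rho\ge n^{-1/8}$ and size $E\le\eta M$. Suppose also that either
\[
\text{\rm(a)}\ \ E\ge\log^3n,\qquad\text{or}\qquad\text{\rm(b)}\ \ |\cD|=1\ \text{ and }\ 1/\eta\le E\le\log^3n .
\]
Then $\cD$ has a chart of scale $\lambda\rho$ and size $\theta E$. Its potential $\widetilde W$ satisfies $|\widetilde W-W|\le CE/n$ for $|z-z_*|\le4\lambda\rho$, and its cusp is within $CE/M$ of the old one in scaled coordinates.
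\end{prop}

\begin{thm}\label{thm:local}
For every small $\varepsilon>0$, the set of all good data has an $o(1)$-close chart of scale $n^{-\varepsilon}$ and size $O(1)$.
\end{thm}

\begin{proof}
Take an integer $k>\max(8,2/\varepsilon)$, put $\theta=\lambda^k$, and choose $\eta$ from Proposition \ref{p:improve}. Start from Proposition \ref{p:init} with a constant scale $\rho_0\le\eta$ and a size $E_0=o(n)$. We may enlarge $E_0$ so that $E_0\ge\log^3n$. Put $\rho_j=\lambda^j\rho_0$ and $E_j=\theta^jE_0$.

Apply case (a) to the set of all good data while $E_j\ge\log^3n$. Call the resulting potential $W_n$ and its cusp $(z_n,b_n)$. Then apply case (b) to each $\sd$ separately while $E_j\ge1/\eta$.

The hypotheses persist. Indeed $\lambda^{kj}=E_j/E_0\gtrsim1/n$, so $\rho_j\gtrsim n^{-1/k}$. Also $\sum_jE_j/(n\rho_j^6)=o(1)$. By Cauchy's estimates, the total changes of the cusp and of the first six derivatives of the potential are therefore $o(1)$.

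Each $\sd$ ends with a chart of size at most $1/\eta$, scale $\rho'\gtrsim n^{-1/k}$ and potential $W^\sd$. On its disc, $n|W^\sd-W_n|\le C\log^3n$. Its cusp is within $C\log^3n/(n\rho'^4)$ of $(z_n,b_n)$ in scaled coordinates. So $n(W^\sd-W_n)$ has oscillation $o(1)$ on $|z-z_n|<2n^{-\varepsilon}$. Move this function from the exponent back into the amplitude, center the contours at $z_n$, and cut them at radius $n^{-\varepsilon}$. By the quartic decay of the integrand, the cut costs $\exp(O(\log^3n)-5c_0n^{1-4\varepsilon})$. This gives a chart with the common potential $W_n$.
\end{proof}

\subsection{Pearcey limit and the first correction}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\varepsilon$ is small, and it suffices to obtain the error $n^{-1/2+2\varepsilon}$. Use the chart of Theorem \ref{thm:local}. Let $b_n=(x_n,t_n)$, and let $v_n,a_n,\alpha_n,\beta_n$ be the parameters \eqref{e:par} of $W_n$.

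Write $B^\sd=1+(z-\omega)R$. Cauchy's estimates give $R=O(n^\varepsilon)$ and $\nabla R=O(n^{2\varepsilon})$ for $|z-z_n|,|\omega-z_n|\le n^{-\varepsilon}$. Let $\sfs=R(z_n,z_n)\in\R$, and let $\bar\sfs$ be its mean given that $\sd$ is good. Replace $W_n$ by $W_n+\bar\sfs z/n$ and $B^\sd$ by $B^\sd e^{-\bar\sfs(z-\omega)}$. This leaves $\cK[B^\sd]$ unchanged and moves $x_n$ by $\bar\sfs/n$. So we may assume $\bar\sfs=0$.

Since $\Lambda''(z_n)=v_n(1-v_n)$ and $\Lambda'''(z_n)=(1-2v_n)\Lambda''(z_n)$, for bounded $\tau,\xi$ we have
\[
nS(z_n+h\zeta;u)=P(\zeta;\tau,\xi)+h(\alpha_n\zeta^5+\beta_n\tau\zeta^3)+O\big(h^2(1+|\zeta|^6)\big).
\]
The integrand has quartic exponential decay on both contours, so we may expand under the integral:
\begin{equation}\label{e:exp}
h^{-1}(p-G)=K_0+hK_1+h\sfs K'+O(n^{-1/2+2\varepsilon}).
\end{equation}
Here $K'$ is the integral defining $K_0$ without the factor $1/(z-\omega)$. The particle kernel is $(p-G)-\Bin$. On the chosen rows, the local central limit theorem shows that $h^{-1}\Bin$ is the Gaussian term of $K^{\rm Pearcey}$ plus $O(h)$. Expand the determinant and average over good data. The term linear in $\sfs$ vanishes, and the higher terms are $O(n^{-1/2+2\varepsilon})$. With \eqref{e:good}, this proves (1).

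Given good data, the spread-out process is determinantal with kernel $K^{\rm Pearcey}+h\sfs K'+O(h)$. Average over good data and use Hadamard's inequality. The $k$-point function then differs from that of $\cP$ by at most $\Delta_k=C^kk^{k/2}h$ in $L^1$. Inclusion--exclusion for the Janossy densities bounds the total variation distance by $\sum_k2^k\Delta_k/k!=O(h)$. With \eqref{e:good}, this gives the upper bound in (2).

For the lower bound, keep one time. The two-point function of the Pearcey process is real analytic, and it is not identically zero because the process has infinitely many particles. So some Janossy density of $\cP$ on $I^k$ with $k\ge2$ is nonzero. It is smooth and vanishes on the diagonals. Hence one of its partial derivatives is bounded away from zero on some cube. The corresponding density of $\cP_n$ is constant on cells of side $h$, so the two differ by at least $ch$ in $L^1$.

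For (3), condition on the data of all the trapezoids. The joint kernel is then block diagonal. Given that all the data are good, each $\sfs$ has mean $O(n^\varepsilon\fp_n+n^{-1})$. The proof of (2) applies.
\end{proof}

\section{The initial chart}\label{s:init}

Fix a constant $\rho_1$ such that Lemma \ref{l:contour} applies to $V$ at scale $\rho_1$. We take $\fs$ so small that $\fT$ lies in the corresponding set $\Omega$ and $\partial_xH^*<1/2$ on $\fT$. We argue along an arbitrary sequence of good data, so the estimates are uniform in $\sd$.

\subsection{A bound on the exponential scale}

\begin{lem}\label{l:apriori}
Let $w$ stay in a compact subset of $\operatorname{int}\fT$. Let $b$ be within $o(1)$ of $\fL$, and at a distance bounded below from the top and lateral sides of $\fT$. Then
\[
|G(b,w)|\le e^{n\varphi(b)-n\varphi(w)+o(n)}.
\]
\end{lem}

\begin{proof}
The conjugation affects both sides equally, so we undo it. Then $\varphi(b)=\Re S_V(z(b);b)$. This function is $C^1$ on $\fT$, because $z(b)$ is continuous and
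\begin{equation}\label{e:gradphi}
\nabla\varphi=\big(-\Re z(b),\,\Re\Lambda(z(b))\big).
\end{equation}
Fix a white vertex $w_0$ near a point of $\fL$, and put $\varphi_n(b)=n^{-1}\log\mu^\sd(b,w_0)$. Lemma \ref{l:switch} gives
\begin{equation}\label{e:gauge}
\mu^\sd(b,w)\,e^{n\varphi_n(b')}\le2e^{n\varphi_n(b)}\qquad\text{if $b'$ is adjacent to $w$.}
\end{equation}
Call a tiling of $\fT$ \emph{typical} if $H-H^*$ has oscillation at most $\delta_n$. At least half of the tilings are typical.

\emph{Step 1: continuity of $\varphi_n$.}
A \emph{directed path} is a sequence of distinct lozenges in which the black triangle of each is adjacent to the white triangle of the next. Pairing these adjacent triangles instead leaves only the first white vertex $w$ and the last black vertex $b$ uncovered. For paths of length at most $\ell$, this map is at most $3^\ell$ to one. So if a fraction $n^{-3}$ of the tilings contain such a path, then
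\begin{equation}\label{e:slide}
\mu^\sd(b,w)\ge n^{-3}3^{-\ell}.
\end{equation}

Always crossing sides of the same direction gives three types of directed \emph{chains}. Type $0$ runs backwards along a particle path. Along type $1$, the black vertex moves by $e_0$ or $(-1/n,0)$. Along type $2$, it moves by $e_1$ or $(1/n,0)$. In types $1$ and $2$, the first option occurs exactly when the next lozenge is a hole. Each lozenge lies on two chains, and for a hole these have types $1$ and $2$. Chains that cross share a lozenge.

The chains are the level lines of $H$, $H-x$ and $H-x+t$. Write $\nabla H^*=(\varrho,-j)$. In a typical tiling, the chains follow to within $o(1)$ the integral curves of
\[
-(j,\varrho),\qquad(-j,1-\varrho),\qquad(1-j,1-\varrho).
\]
For type $0$ we use this only on compact subsets of $\fL$. There the three vectors positively span the plane: their sum with weights $1-\varrho$, $\varrho-j$, $j$ is zero.

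Take $b,w$ in a compact subset of $\fL$, at distance at most a small constant $\delta$. In a typical tiling, three chains form a directed triangular circuit of length $O(\delta n)$ around them. Follow a chain from $w$ to this circuit, go along the circuit, and leave it by a chain that leads to $b$. After erasing loops, \eqref{e:slide} and \eqref{e:gauge} give $|\varphi_n(b)-\varphi_n(w)|\le C\delta+o(1)$. Also $\varphi_n(w_0)=o(1)$. Thus, along a subsequence, $\varphi_n$ converges locally uniformly on $\fL$ to a continuous function $\varphi_\infty$.

\emph{Step 2: identification of $\varphi_\infty$.}
Let $O\subset\fL$ be a closed rectangle. Let $\cE(H')=\int_O\sigma(\nabla H')$, where
\[
\pi\sigma(\varrho,-j)=\mathrm L(\pi(1-\varrho))+\mathrm L(\pi j)+\mathrm L(\pi(\varrho-j)),\qquad\mathrm L(\theta)=-\int_0^\theta\log|2\sin|.
\]
We use the counting form of the variational principle \cite{CKP} (see also \cite{Gor}). Let $H'$ be smooth with liquid gradient. Then at most $e^{n^2\cE(H')+o(n^2)}$ height functions on $O$ are within $o(1)$ of $H'$. At least $e^{n^2\cE(H')-o(n^2)}$ height functions have boundary values $n^{-1}\lfloor nH'\rfloor$.

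Take $H'=H^*+\delta g$, with $g$ smooth and $\delta\in\R$ small. Combine the lozenges outside $O$ of a typical tiling with the lozenges inside $O$ of a height function having these boundary values. We obtain matchings with $O(n)$ monomers, all within $O(1/n)$ of $\partial O$. Their number, divided by the number of tilings, is at least $e^{n^2(\cE(H')-\cE(H^*))-o(n^2)}$.

For smooth $f$, the difference between the values of $f$ at the white and the black vertex of a lozenge is $0$, $\partial_tf/n$ or $(\partial_x+\partial_t)f/n$, up to $O(n^{-2})$. Sum these differences over the old and the new matching and integrate by parts. The monomer sets then satisfy
\[
\sum_{\mathsf B}f-\sum_{\mathsf W}f=-\delta n\oint_{\partial O}f\rd g+o(n).
\]
By approximation this holds for continuous $f$. There are $e^{O(n)}$ possible pairs $(\mathsf B,\mathsf W)$. Lemma \ref{l:switch} and \eqref{e:gauge} give $\mu^\sd(\mathsf B,\mathsf W)\le\exp(n\sum_{\mathsf B}\varphi_n-n\sum_{\mathsf W}\varphi_n+O(n\log n))$. Therefore
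\[
\cE(H^*+\delta g)-\cE(H^*)\le-\delta\oint_{\partial O}\varphi_\infty\rd g .
\]
The law of sines in the triangle with vertices $0$, $1$, $1+e^{z(b)}$, together with \eqref{e:gradphi}, gives $\nabla\sigma(\nabla H^*)=(\partial_t\varphi,-\partial_x\varphi)$. So the left side is $-\delta\oint\varphi\rd g+O(\delta^2)$. Taking both signs of $\delta$ shows that $\oint(\varphi_\infty-\varphi)\rd g=0$ for all $g$. Hence $\varphi_\infty-\varphi$ is constant on $\partial O$, and so on the connected set $\fL$. We conclude that $\varphi_n\to\varphi-\varphi(w_0)$ locally uniformly on $\fL$.

\emph{Step 3: $b$ near the boundary of $\fL$.}
Let $b$ be as in the statement. In a typical tiling, start from the white vertex $b+e_0$ and follow a chain of type $1$ or $2$ to its first hole. This takes $o(n)$ steps, since $\varrho<1/2$. If $b$ is to the left of the line $x-x_c=v(t-t_c)$, continue for $\delta n$ steps along the chain of type $1$. Otherwise use the chain of type $2$.

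The sides of $\fF$ move with speed close to $v\in(0,1)$, and time advances by at least $\delta/3$. So we end in a compact subset of $\fL$ that depends only on $\delta$. Some endpoint occurs for a fraction $n^{-3}$ of the tilings. Now \eqref{e:slide}, \eqref{e:gauge} and Step 2 give $\varphi_n(b)\le\varphi(b)-\varphi(w_0)+C\delta+o(1)$. Let $\delta\to0$ and use \eqref{e:gauge} once more. This proves the lemma for $w$ in compact subsets of $\fL$.

\emph{Step 4: $w$ near $\fF$.}
We have $G(b,w)=G(b,w+e_0)+G(b,w+e_1)+\mathbf 1_{b=w}$. By \eqref{e:gradphi},
\[
e^{-n\varphi(w+e_0)}+e^{-n\varphi(w+e_1)}=\Big(\frac{1+|e^{z(w)}|}{|1+e^{z(w)}|}+o(1)\Big)e^{-n\varphi(w)}.
\]
The fraction is at most $1+\delta$ on a small neighborhood of $\fF$. Iterate the recursion for $G$ until $w$ leaves this neighborhood. This takes at most $n$ steps and ends in a compact subset of $\fL$. We obtain the bound with an extra factor $e^{\delta n+o(n)}$, and $\delta$ is arbitrary.
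\end{proof}

\subsection{Green's formula: proof of Proposition \ref{p:init}}
Let $G_0=p-\cK[1]$, at scale $\rho_1$. Before conjugation, $G_0\mathsf K=\mathsf KG_0=\mathrm{Id}$ on the whole lattice. Write $d=|x-x_c-v(t-t_c)|$, and fix $C_1$ with $d<C_1\fs^{3/2}$ on $\fF$. Let
\[
\Omega_1=\{-\fs\le t-t_c\le\fs/2,\ d\le2C_1\fs^{3/2}\},\qquad\Omega_2=\{|t-t_c|\le\fs/4,\ d\le C_1\fs^{3/2}\}.
\]
Take $b,w$ near $b_c$. Apply the identity $\psi=G_0\mathsf K\psi$ to $\psi=\mathbf 1_{\Omega_1}G(\cdot,w)$. For each $b'$ near $\partial\Omega_1$ that appears, apply $\psi^*=\psi^*\mathsf KG_0$ to $\psi^*=\mathbf 1_{\Omega_2}G(b',\cdot)$. This gives
\begin{equation}\label{e:green}
G(b,w)=G_0(b,w)+\sum\pm\,G_0(b,w')\,G(b',w'')\,G_0(b'',w).
\end{equation}
The sum has $O(n^2)$ terms, with $b',w'$ adjacent and next to $\partial\Omega_1$, and $b'',w''$ adjacent and next to $\partial\Omega_2$. After conjugation the signs become bounded real coefficients. On the bottom row, $G(\cdot,w)$ vanishes except at entrances. Thus $b'$ and $w'$ are within $o(1)$ of $\fL$, and Lemma \ref{l:apriori} applies to $G(b',w'')$. This is the only use of property (2) in Assumption \ref{a:main}.

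On $\overline\fL$ we have $z(w')=z_c$ only at $w'=b_c$. Likewise, for $b''=(x'',t'')\in\partial\Omega_2$, the point $z_c$ cannot both lie on $\Gamma_{t''}$ and equal $z(b'')$. By Lemma \ref{l:contour}(1) and compactness, there are $r,c>0$ such that, within distance $2r$ of $z_c$,
\begin{equation}\label{e:gain}
\Re S(\cdot;w')\ge\varphi(w')+c\ \text{ on }L(w'),\qquad\Re S(\cdot;b'')\le\varphi(b'')-c\ \text{ on }\Gamma_{t''}.
\end{equation}

Let $\rho$ be small in terms of $r$, $c$ and $\fs$. From now on $M$ and $\Omega$ refer to the scale $\rho$, and $b,w\in\Omega$. Apply \eqref{e:deform} at scale $\rho_1$ to $G_0(b,w')$. By \eqref{e:gain}, we can discard the part of $L(w')$ within $2r$ of $z_c$. We can also discard the part of $\Gamma_t$ farther than $\rho$ from $z_c$, where $n\Re S(z;b)\le-10c_0M$. One of these two estimates applies at $q$, so $J_q$ can be discarded too. Moving the rest of $\Gamma_t$ to $X_\rho$ gives
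\[
G_0(b,w')=\frac1{2\pi\ri}\int_{X_\rho}e^{nS(z;b)}A_{w'}(z)\rd z+O(e^{-n\varphi(w')-3c_0M}).
\]
Here $A_{w'}$ is real analytic and $O(e^{-n\varphi(w')})$ for $|z-z_c|<r$. In the same way,
\[
G_0(b'',w)=\frac1{2\pi\ri}\int_{L_\rho}e^{-nS(\omega;w)}A^*_{b''}(\omega)\rd\omega+O(e^{n\varphi(b'')-3c_0M}),
\]
with $A^*_{b''}=O(e^{n\varphi(b'')})$. In this second case $q$ might be real and not on $\Gamma_{t''}$. Then $t''\le t_c$, so no path joins $w$ to $b''$, and $J_q=p(b'',w)=0$.

Insert both formulas in \eqref{e:green}, and cut the contours of $G_0(b,w)$ at radius $\rho$. We obtain \eqref{e:chart} with
\[
B(z,\omega)=1-(z-\omega)\sum\pm A_{w'}(z)\,G(b',w'')\,A^*_{b''}(\omega).
\]
Lemma \ref{l:apriori} gives $|B|\le e^{o(n)}$. \qed

\section{Improving a chart: proof of Proposition \ref{p:improve}}\label{s:improve}

Suppose the proposition fails for some $\theta$, with the constants $\lambda$ and $C$ found below. We then have a sequence of counterexamples with $\eta\to0$, all in the same case. So $\rho\to0$, $E\to\infty$, $E/M\to0$ and $M\ge n^{1/2}$. We pass to subsequences freely.

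In this section $z,\omega$ and $b=(y,s)$ denote scaled coordinates, and $S,\varphi$ are divided by $\rho^4$. Thus $S$ converges to the quartic in \eqref{e:quartic}, and sites in a row are $\rho/M$ apart. Call $b$ \emph{liquid} if $\Im z(b)>0$. For the quartic, $b\mapsto z(b)$ is a diffeomorphism from the liquid points onto the upper half-plane. Also $b\mapsto(\Im S(z(b);b),s)$ maps them homeomorphically onto $\R^2\setminus(\{0\}\times(-\infty,0])$.

Fix $\kappa'>0$ so that the set $Q$ where both of these coordinates are smaller than $\kappa'$ in modulus has closure in $\operatorname{int}\Omega$. Fix a disc $\mathbb D=\{|z|<r_1\}$, with $r_1<1$, whose upper half $\mathbb D^+$ lies in $z(Q)$. Put $\lambda=r_1/8$.

We use two standard facts.
\begin{itemize}
\item[(F1)] A sequence of plurisubharmonic functions $u_n$ that is bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a plurisubharmonic $U$. In the second case, $\limsup u_n(p_n)\le U(p)$ whenever $p_n\to p$. See \cite[Theorem 4.1.9]{Hor}.
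\item[(F2)] Suppose $f$ is holomorphic with $|f|\le e^{CE}$ on a planar domain, and $|f|\ge e^{-CE}$ somewhere in a fixed compact set. Then $f$ has $O(E)$ zeros in each compact subset. At distance at least $E^{-2}$ from the zeros, $f'/f$ and $\log|f|$ are $O(E^C)$ there. This follows from Jensen's formula, after dividing out the zeros.
\end{itemize}

\subsection{Reduction to a cyclic inequality}
Choose a member of $\cD$ for each $n$. Since $B(z,z)=1$, (F1) gives a limit $U\le1$ of $E^{-1}\log|B|$, with $U(z,z)\ge0$ and $U(\bar z,\bar\omega)=U(z,\omega)$. We will show that the limits for any three such choices, along a common subsequence, satisfy
\begin{equation}\label{e:goal}
U_1(z_1,z_2)+U_2(z_2,z_3)+U_3(z_3,z_1)\le0\qquad\text{a.e.\ on }\mathbb D^3.
\end{equation}

Assume this for now. The left side is plurisubharmonic, and nonnegative on the diagonal. By the maximum principle it vanishes identically. Take first $U_1=U_2=U_3=U$. Then $U$ is pluriharmonic and $U(z,\omega)=U(z,0)-U(\omega,0)$. So $U(z,\omega)=\Re(g(z)-g(\omega))$ for a real analytic $g$ on $\mathbb D$ with $g(0)=0$ and $|\Re g|\le1$. Next take $U_2=U_3=U$. It follows that every other choice of members has the same limit $U$. By (F1),
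\[
\sup_{\sd\in\cD}\ \sup_{|z|,|\omega|\le4\lambda}\log\big|B^\sd(z,\omega)\,e^{E(g(\omega)-g(z))}\big|\le o(E).
\]

Use these functions as amplitudes, with the potential $\widetilde W=W+(E/n)g$. The integrand of $\cK$ is unchanged, and $|g|\le C$ for $|z|\le4\lambda$. For the quartic, the equations $S'=S''=S'''=0$ in $(z,y,s)$ have a nonzero Jacobian at the origin. So $\widetilde W$ has a cusp within $CE/M$ of the origin. Center the contours there and cut them at radius $\lambda$. This costs $e^{o(M)-5c_0\lambda^4M}$, while the conjugation changes by a factor $e^{o(M)}$. We obtain a chart of scale $\lambda\rho$ and size $o(E)$, which is a contradiction.

It remains to prove \eqref{e:goal}. Let $b,w$ be near two distinct liquid points of $Q$, so that $z(b)$ and $z(w)$ are separated. By \eqref{e:chart} and Lemma \ref{l:contour}, only the neighborhoods of the saddle points contribute:
\begin{multline}\label{e:saddle}
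G(b,w)=-\frac\rho{(2\pi\ri)^2}\sum_{\pm,\pm}\int_{\gamma^\pm}\rd z\int_{\ell^\pm}\rd\omega\ e^{MS(z;b)-MS(\omega;w)}\frac{B(z,\omega)}{z-\omega}\\
+O(e^{M(\varphi(b)-\varphi(w)-c)}).
\end{multline}
Here $\gamma^\pm$ are short descent arcs through $z(b)$ and its conjugate, and $\ell^\pm$ are short vertical segments through $z(w)$ and its conjugate. The arcs can be kept fixed as $b,w$ vary slightly.

\subsection{Case (a): cyclic products}
Fix three distinct points $(y_i^0,s_i^0)$ of $z^{-1}(\mathbb D^+)$ and signs $\sigma_i$, with indices taken modulo $3$. Fix rows converging to times $s_i$ near $s_i^0$. For complex $y$ near $y_i^0$, let $z_i^\pm(y)$ be the analytic continuations of $z(y,s_i)$ and of its conjugate. Let $S_i^\pm(y)$ be the corresponding critical values. Since $\partial_yS_i^\pm=-z_i^\pm$, the difference $\Re(S_i^+-S_i^-)$ has the sign of $\Im y$.

Let $F_i(y,y')$ be the main term of \eqref{e:saddle} for $G_i$, with $b=(y,s_i)$ and $w=(y',s_{i+1})$. It is holomorphic in $y,y'$. For $\sigma_i\Im y\ge0$ and $\sigma_{i+1}\Im y'\le0$, put
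\[
f_i(y,y')=F_i(y,y')\exp\big(-MS_i^{\sigma_i}(y)+MS_{i+1}^{\sigma_{i+1}}(y')\big).
\]
Moving the arcs through the saddle points gives $|f_i|\le Ce^E$. When both imaginary parts are nonzero, the three terms with signs other than $(\sigma_i,\sigma_{i+1})$ contribute $O(e^{-cM})$.

\emph{Lower bound.} We claim that any subsequential limit $\Phi_i$ of $E^{-1}\log|f_i|$ satisfies
\begin{equation}\label{e:lower}
\Phi_i(y,y')\ge U_i(p),\qquad p=\lim\big(z_i^{\sigma_i}(y),z_{i+1}^{\sigma_{i+1}}(y')\big).
\end{equation}
Assume $U_i(p)>-\infty$ and write $A=B/(z-\omega)$. By $L^1$ convergence and the sub-mean-value property, there are $p_n\to p$ with $\liminf E^{-1}\log|A(p_n)|\ge U_i(p)$. Put $\delta=(E/M)^{1/2}$. Let $q_n$ maximize $\log|A(q)|-\delta M|q-p_n|^2$ over a small closed ball around $p$ in $\mathbb C^2$. Then $|A(q_n)|\ge|A(p_n)|$ and $|q_n-p_n|^2=O(\delta)$. With $l=2\delta\,\overline{(q_n-p_n)}$, maximality gives
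\begin{equation}\label{e:touch}
\big|A(q_n+k)\,e^{-Ml\cdot k}/A(q_n)\big|\le e^{\delta M|k|^2}.
\end{equation}
Regard the expression inside the modulus as a function of $\sqrt Mk$. By Montel's and Liouville's theorems, it tends to $1$ locally uniformly.

Choose complex $(y_n,y_n')\to(y,y')$ so that $q_n$ is a critical point of
\[
S(z;y_n,s_i)-S(\omega;y_n',s_{i+1})+l\cdot(z,\omega).
\]
Move the arcs through $q_n$. The bound \eqref{e:touch} allows dominated convergence in Laplace's method. So the $(\sigma_i,\sigma_{i+1})$ integral is comparable in modulus to $M^{-1}$ times its integrand at $q_n$. The exponent at $q_n$ differs from $MS_i^{\sigma_i}(y_n)-MS_{i+1}^{\sigma_{i+1}}(y_n')$ by $O(M|l|^2)=o(E)$. Since $\log n=o(E)$, we get $|f_i(y_n,y_n')|\ge|A(p_n)|e^{-o(E)}$. Now (F1) gives \eqref{e:lower}.

\emph{Upper bound.} Let $\Pi=F_1(y_1,y_2)F_2(y_2,y_3)F_3(y_3,y_1)$. By \eqref{e:cyc} and \eqref{e:saddle}, $|\Pi|\le e^{o(E)}$ at lattice points. Moreover $|\Pi|\le e^{CE+CM\sum|\Im y_i|}$ on a fixed complex neighborhood.

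We extend the first bound to real points, one variable at a time. Given a real $y$ with nearest lattice point $\hat y$, integrate
\[
\frac{\Pi(u)\,e^{-M(u-y)^2}}{(u-y)\sin(\pi M(u-\hat y)/\rho)}
\]
over a small circle of radius $\asymp1$ around $\hat y$ that crosses $\R$ midway between lattice points. As $\rho\to0$, the integrand on the circle is $O(e^{-cM})$. The residue theorem then bounds $|\Pi(y)|$ by $1$ plus $n$ times the maximum over lattice points. Hence $|\Pi|\le e^{o(E)}$ at all nearby real points.

Write $y^+=y$ and $y^-=\bar y$. On a product of upper half-discs, the function
\[
E^{-1}\sum_i\log\big|f_i(y_i^{\sigma_i},y_{i+1}^{-\sigma_{i+1}})\big|
\]
is bounded above and subharmonic in each variable. At real points it equals $E^{-1}\log|\Pi|\le o(1)$. Harmonic measure, used in each variable in turn, bounds it by $C\sum\Im y_i+o(1)$ on smaller half-discs. With \eqref{e:lower}, we get for almost all $(y_1,y_2,y_3)$
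\[
\sum_iU_i\big(z_i^{\sigma_i}(y_i^{\sigma_i}),\,z_{i+1}^{\sigma_{i+1}}(y_{i+1}^{-\sigma_{i+1}})\big)\le C\sum_i\Im y_i .
\]
Integrate against a nonnegative test function of the variables $(\Re y_i,s_i)$, and let $\Im y_i\to0$. The limit can be taken because $U_i\in L^1_{\rm loc}$ and $b\mapsto z(b)$ is a diffeomorphism. The points and signs were arbitrary, so \eqref{e:goal} follows.

\subsection{Case (b): sign changes}
Now $E\le\log^3n$. For a liquid site $w$, set
\[
A_w(z)=\frac{\sqrt M\,e^{M\varphi(w)}}{2\pi\ri}\int e^{-MS(\omega;w)}\frac{B(z,\omega)}{z-\omega}\rd\omega,
\]
where the integral is over the vertical segments of length $M^{-2/5}$ centered at $z(w)$ and its conjugate.

\begin{lem}\label{l:wind}
Let $k\in\{1,2\}$, and let $w_1,\dots,w_k$ be sites with $z(w_j)\to\omega_j\in\mathbb D^+$. Let $A=\sum c_jA_{w_j}$, with real $c_j=O(e^{CE})$. Suppose that $E^{-1}\log|A|$ converges in $L^1_{\rm loc}(\mathbb D^+\setminus\{\omega_1,\dots,\omega_k\})$. Then the following hold for large $n$.
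\begin{enumerate}
\item Each point of $\mathbb D^+\setminus\{\omega_1,\dots,\omega_k\}$ has a fixed neighborhood in which $A$ has at most two zeros.
\item Let $k=1$. Take a positively oriented simple closed curve that lies in a fixed compact subset of $\mathbb D^+$, surrounds the upper segment and avoids the zeros of $A$. Then the winding number of $A$ along it is at most $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a simple loop in the liquid part of $Q$ that avoids the $w_j$. Let it consist of finitely many horizontal sides, which lie on rows, and lateral sides, on which $\Im S(z(b);b)$ is constant. For (1), take a small loop with the $w_j$ outside. For (2), take a loop whose image under $z$ surrounds $\omega_1$ and the compact set. By the argument principle, it suffices to bound the winding number $\nu$ of $A$ along the positively oriented image. By (F2), we can move the sides slightly so that this image stays $3E^{-2}$ away from the zeros of $A$.

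\emph{From winding to sign changes.} Let $\psi=\sum c_j\sqrt Me^{M\varphi(w_j)}G(\cdot,w_j)$. Shortening the arcs in \eqref{e:saddle} to length $M^{-2/5}$ causes a relative error $O(e^{-M^{1/6}})$. So Laplace's method and (F2) show that, near the loop, $\psi(b)$ is a positive multiple of $\cos\vartheta(b)+O(E^CM^{-1/2})$, where
\[
\vartheta(b)=M\Im S(z(b);b)+\arg A(z(b))+\vartheta_0(b).
\]
Here $\vartheta_0$ is single valued and has bounded derivatives. Along a row, $\vartheta$ decreases from one site to the next by an amount of order $\rho$. This tends to zero, but it is much larger than $E^CM^{-1/2}$.

Move each lateral side by $O(E^C/M)$ onto a curve where $\vartheta\in\pi\Z$. In lattice units this curve has speed $v+o(1)$. Rounding it gives a path with steps $e_0,e_1$ on which $\psi$ has a constant nonzero sign. The number of sign changes of $\psi$ on a horizontal side is then exactly the decrease of $\vartheta/\pi$ along it. This count is stable under small perturbations of $\psi$. Let $N_-$ and $N_+$ be the totals over the sides that bound the enclosed region from below and from above. The map $b\mapsto z(b)$ reverses orientation, so
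\[
2\nu=N_--N_+ .
\]

\emph{Counting in the trapezoid.} Undo the conjugation. Then $\psi(u)=\psi(u-e_0)+\psi(u-e_1)$ at every site of $\fT$ other than the entrances and the $w_j$. Let $N$ be the number of entrances, which is also the number of exits. In each row, count the sign changes on the pieces outside the loop. Zeros are ignored, and endpoints on lateral sides are included.

Convolution with $(1,1)$ does not increase the number of sign changes of a finite sequence. Because of the constant signs on the lateral sides, the sign pattern of each piece in the next row is a subsequence of the pattern of this convolution. The exceptions are as follows. An entrance at the end of a row adds at most one sign change, and each $w_j$ outside the loop adds at most two. The horizontal sides remove $N_-$ and add $N_+$. In the bottom row, $\psi$ is supported on the entrances. So the number $N_{\rm top}$ of sign changes in the top row satisfies
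\[
N_{\rm top}\le N-1+2\#\{j:w_j\text{ is outside the loop}\}-2\nu .
\]

We have $\psi=0$ at the exits. Since the Kasteleyn matrix is invertible, there is a solution of the recursion off the entrances with any prescribed values at the exits. The inequality above also holds after adding a small multiple of such a solution to $\psi$. By choosing alternating signs we can arrange $N_{\rm top}\ge N-1$. So $\nu\le2$, which proves (1).

In case (2), $\psi$ does not vanish identically on the top row. Otherwise its last nonzero row would lie above $w_1$, and $\psi$ would alternate in sign along all of that row. That row has at least $3\fs n-O(1)$ sites. But no row has more than $N+1$ sign changes, and $N\le\frac52\fs n+o(n)$ because $\partial_xH^*<1/2$. So the top row has a nonzero entry, and with it we can arrange $N_{\rm top}\ge N$. Hence $2\nu\le-1$.
\end{proof}

We now prove \eqref{e:goal}. Put $\widehat U(z,\omega)=\max(U(z,\omega),U(z,\bar\omega))$.

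\emph{Choice of $w$.} By (F2) and the Borel--Cantelli lemma, we may assume two things for almost every $(z,\omega)$. First, $E^{-1}\log|B(z,\omega)|\to U(z,\omega)$. Second, $B(z,\cdot)$ eventually has no zero within $2E^{-2}$ of $\omega$. Thus, for almost every $\omega\in\mathbb D^+$ and almost every $z$, sites with $z(w)=\omega+O(1/M)$ satisfy
\[
A_w(z)=(c_w+o(1))\frac{B(z,\omega)}{z-\omega}+(\bar c_w+o(1))\frac{B(z,\bar\omega)}{z-\bar\omega},\qquad|c_w|\asymp1 .
\]
As $w$ runs through $O(1/\rho)$ consecutive sites, $\arg c_w$ makes a full turn in nearly equal steps. For $w$ chosen uniformly among these sites, $E^{-1}\log|A_w(z)|\to\widehat U(z,\omega)$ in probability. By Fubini's theorem and (F1), we can choose sites $w=w_n(\omega)$ such that
\begin{equation}\label{e:Aconv}
E^{-1}\log|A_w|\to\widehat U(\cdot,\omega)\qquad\text{in }L^1_{\rm loc}(\mathbb D^+\setminus\{\omega\}).
\end{equation}

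\emph{Harmonicity.} Write $A_w=A^0+A^1$, where $A^0$ is the same integral with $B$ replaced by $1$. Since $B(z,z)=1$, the function $A^1$ is holomorphic on $\mathbb D$ and is $O(e^E)$. Put $r_n=M^{-1/3}$. Then $|A^0|\le C/r_n$ on the part of $\mathbb D^+$ where $|z-z(w)|\ge r_n$.

By Lemma \ref{l:wind}(2) and Rouch\'e's theorem, every circle around $z(w)$ with radius between $r_n$ and a small constant has a point where $|A^1|\le|A^0|\le C/r_n$. Beurling's projection theorem \cite[Chapter III]{GM} therefore gives
\[
\log|A^1(z)|\le\log(C/r_n)+CE\sqrt{r_n}\qquad\text{for }|z-z(w)|=O(r_n).
\]
Here $E\sqrt{r_n}\to0$.

Map $\mathbb D^+$ conformally onto the unit disc, sending $z(w)$ to $0$. Let $\mathsf m(r)$ be the mean of $\log|A_w|$ over the circle of radius $r$ in this coordinate. We have shown that $\mathsf m(Cr_n)\le-\log r_n+O(1)$. The derivative of $\mathsf m$ in $\log r$ is the winding number, which is at most $-1$. So $\mathsf m(r)\le O(1)$ for each fixed $r<1$.

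By \eqref{e:Aconv}, the circular means of $\widehat U(\cdot,\omega)$ are at most $0$. Those of the subharmonic function $U(\cdot,\omega)\le\widehat U(\cdot,\omega)$ are at least $U(\omega,\omega)\ge0$. Hence, for almost every $\omega\in\mathbb D^+$,
\begin{equation}\label{e:harm}
U(\cdot,\omega)=\widehat U(\cdot,\omega)\text{ is harmonic on }\mathbb D^+,\qquad U(\omega,\omega)=0 .
\end{equation}

\emph{Factorization.} Take two such points $\omega,\omega'$, with sites $w,w'$. Suppose that $U(\cdot,\omega)-U(\cdot,\omega')$ is not constant, and let $d$ be its value at some point $z_0\ne\omega,\omega'$. Then
\[
E^{-1}\log|A_w+e^{dE}A_{w'}|\to\max\big(U(\cdot,\omega),\,U(\cdot,\omega')+d\big).
\]
The limit is not harmonic in any neighborhood of $z_0$. So the number of zeros of $A_w+e^{dE}A_{w'}$ in each such neighborhood tends to infinity. This contradicts Lemma \ref{l:wind}(1).

Thus $U(z,\omega)=f(z)-f(\omega)$ almost everywhere on $\mathbb D^+\times\mathbb D^+$, where $f=U(\cdot,\omega')$. Extend $f$ by $f(\bar z)=f(z)$. By \eqref{e:harm} and the symmetry of $U$, we have $U(z,\omega)\le f(z)-f(\omega)$ almost everywhere on $\mathbb D^2$. This implies \eqref{e:goal}, and completes the proof of Proposition \ref{p:improve}. \qed

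\section{Polygonal domains: proof of Theorem \ref{thm:poly}}\label{s:poly}

Rotate $\fP$ so that the cusp is upward oriented, with curvature parameters $(\mathfrak r,\mathfrak q)$, as in \cite[Definition 2.6]{HYZ}. We use two known results.

The first describes the limit shape \cite[Proposition 7.3 and Lemma 7.4]{HYZ}. Near the cusp, the complex slope $f$ solves $Q(f)=x(f+1)-tf$ for a real analytic $Q$. The arctic curve is where the root is multiple. At the cusp, $f=(\mathfrak r-1)^{-1}$ is a triple root and $Q'''(f)>0$. The function $H^*$ is constant on the wedge. So Definition \ref{d:cusp} holds with $V'(z)=Q(e^z)/(1+e^z)$. Computing the width of the wedge from \eqref{e:quartic} gives $v=1/\mathfrak r$ and $a=v^3(1-v)^3/\mathfrak q^2$. With these values, \eqref{e:coord} is the scaling of \cite[Theorem 2.7]{HYZ}.

The second is the concentration estimate of \cite{H1,AH}, in the form stated in \cite[Theorem 6.1]{HYZ}. For each $\delta>0$, with overwhelming probability, $|H-H^*|\le n^{\delta-1}$ everywhere, and $H=H^*$ at distance more than $n^{\delta-2/3}$ from the liquid region. This gives Assumption \ref{a:main} with $\fp_n=O(n^{-D})$.

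Take the chart of Theorem \ref{thm:local}, with scale $\rho=n^{-\varepsilon}$, potential $W_n$ and cusp $(z_n,b_n)$. Write $z_n(b)$ for its critical point and $z(b)$ for that of $V$.

\begin{lem}\label{l:locate}
We have $W_n'-V'=O(n^{-1+C\varepsilon})$ for $|z-z_n|\le r_1\rho/4$.
\end{lem}

\begin{proof}
Let $z_0$ satisfy $|z_0-z_n|=r_1\rho/2$ and $\Im z_0\ge\varepsilon\rho$. Then $z_0=z_n(b_0)$ for some $b_0\in\Omega$. Let $b$ be a site in the ball of radius $\rho^4$ around $b_0$. Apply \eqref{e:deform} with $w\in\{b,b+e_1\}$ and $w'=b$, so that $q=z_n(b)$.

The double integral is $O(\rho/M)$. Near $(q,\bar q)$ and $(\bar q,q)$ this is Laplace's method. Near $(q,q)$, straighten $\Gamma_t$ to its tangent. The leading term, of order $\rho M^{-1/2}$, is odd in $(z-q,\omega-q)$ and integrates to zero. The same holds near $(\bar q,\bar q)$.

Evaluate $J_q$ and average over $\sd$. Up to $O(n^{-1+3\varepsilon})$, a particle at $b$ has probability $\Im q/\pi$, and a step $e_1$ from $b$ has probability $\Im\Lambda(q)/\pi$. These are $\partial_xH_n$ and $-\partial_tH_n$, where $H_n(b)=-\Im S_{W_n}(z_n(b);b)/\pi$. Sum along lattice paths and use $|\EE H-H^*|=O(n^{\varepsilon-1})$. It follows that $H_n-H^*$ has oscillation $O(n^{-1+C\varepsilon})$ on the ball.

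By Weierstrass preparation, $\pi\partial_xH^*$ is the largest imaginary part of a root of a cubic with analytic coefficients. So it is $1/3$-H\"older continuous. A difference quotient with step $n^{-3/4}$ now gives $\Im z(b_0)=\Im z_0+O(n^{-1/4+C\varepsilon})$. For small $\varepsilon$, we deduce that $\Im z(b)\gtrsim\rho$ on the ball. The derivatives of order $j$ of $H^*$ and $H_n$ are then $O(\rho^{-Cj})$ there. Interpolating between orders $0$ and $\lceil1/\varepsilon\rceil$ gives $\nabla(H_n-H^*)(b_0)=O(n^{-1+C\varepsilon})$.

The gradient determines the critical point, with Lipschitz constant $O(1/\rho)$. Hence $z(b_0)-z_0=O(n^{-1+C\varepsilon})$, and
\[
(V'-W_n')(z_0)=S_V'(z_0;b_0)-S_V'(z(b_0);b_0)=O(n^{-1+C\varepsilon}).
\]
The same holds at $\bar z_0$. The rest of the circle $|z-z_n|=r_1\rho/2$ has harmonic measure at most $C\varepsilon$ as seen from the disc of half the radius, and $|W_n'-V'|\le1$ on it. The two-constants theorem finishes the proof.
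\end{proof}

By Lemma \ref{l:locate} and Cauchy's estimates, the first five derivatives of $W_n-V$ at $z_n$ are $O(n^{-1+C\varepsilon})$. The cusp equations for $V$ are nondegenerate, and $(z_n,b_n)\to(z_c,b_c)$. So the parameters in the proof of Theorem \ref{thm:main} are within $O(n^{-1+C\varepsilon})$ of $(x_c,t_c,v,a,\alpha)$. Put
\[
\sfs_n=n(x_n-x_c)-vn(t_n-t_c)=O(n^{C\varepsilon}).
\]
Replacing the parameters by $(x_c+\sfs_n/n,t_c,v,a,\alpha)$ changes $\xi$, $\tau$ and $h^{-1}\Bin$ by $O(n^{-1/2+C\varepsilon})$. So \eqref{e:exp} remains valid with this error, and the proof of Theorem \ref{thm:main} applies. Replacing $\sfs_n$ by $0$ changes the kernel by $O(n^{-1/4+C\varepsilon})$, and the total variation bound changes by the same order. Since $\varepsilon$ is arbitrary, Theorem \ref{thm:poly} follows. \qed

\begin{thebibliography}{ADPZ}

\bibitem[Agg]{Agg} A. Aggarwal, \emph{Universality for lozenge tiling local statistics}, Ann. of Math. 198 (2023).

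\bibitem[AG]{AG} A. Aggarwal and V. Gorin, \emph{Gaussian unitary ensemble in random lozenge tilings}, Probab. Theory Related Fields 184 (2022).

\bibitem[AH]{AH} A. Aggarwal and J. Huang, \emph{Edge statistics for lozenge tilings of polygons, II: Airy line ensemble}, arXiv:2108.12874.

\bibitem[ALW]{ALW} M. Aizenman, M. La\'inz Valc\'azar and S. Warzel, \emph{Pfaffian correlation functions of planar dimer covers}, arXiv:1609.02824.

\bibitem[ADPZ]{ADPZ} K. Astala, E. Duse, I. Prause and X. Zhong, \emph{Dimer models and conformal structures}, arXiv:2004.02616.

\bibitem[BH]{BH} E. Br\'ezin and S. Hikami, \emph{Universal singularity at the closure of a gap in a random matrix theory}, Phys. Rev. E 57 (1998).

\bibitem[CKP]{CKP} H. Cohn, R. Kenyon and J. Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Dub]{Dub} J. Dub\'edat, \emph{Dimers and analytic torsion I}, arXiv:1110.2808.

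\bibitem[GM]{GM} J. Garnett and D. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem[Gor]{Gor} V. Gorin, \emph{Lectures on Random Lozenge Tilings}, Cambridge University Press, 2021.

\bibitem[H\"or]{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1990.

\bibitem[H1]{H1} J. Huang, \emph{Edge statistics for lozenge tilings of polygons, I: Concentration of height function on strip domains}, arXiv:2108.12872.

\bibitem[H2]{H2} J. Huang, \emph{Height fluctuation for lozenge tilings of polygons}, arXiv:2609.04789.

\bibitem[HYZ]{HYZ} J. Huang, F. Yang and L. Zhang, \emph{Pearcey universality at cusps of polygonal lozenge tiling}, arXiv:2306.01178.

\bibitem[Kar]{Kar} S. Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem[Ken]{Ken} R. Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).

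\bibitem[KO]{KO} R. Kenyon and A. Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. 199 (2007).

\bibitem[OR]{OR} A. Okounkov and N. Reshetikhin, \emph{Random skew plane partitions and the Pearcey process}, Comm. Math. Phys. 269 (2007).

\bibitem[Pet]{Pet} L. Petrov, \emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes}, Probab. Theory Related Fields 160 (2014).

\bibitem[TW]{TW} C. Tracy and H. Widom, \emph{The Pearcey process}, Comm. Math. Phys. 263 (2006).

\end{thebibliography}

\end{document}
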